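\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\def\U{\mathcal{U}}
\def\N{\mathbb{N}}
\def\ra{\rightarrow}
\def\Con{\mathsf{Con}}
\def\Ty{\mathsf{Ty}}
\def\nil{\mathsf{nil}}
\def\ext{\mathsf{ext}}
\def\base{\mathsf{base}}
\def\join{\mathsf{join}}
\def\refl{\mathsf{refl}}
\def\Der{\mathsf{Der}}
\def\der{\mathsf{der}}
\def\Heq{\mathsf{Heq}}
\def\cgr{\mathsf{cong}}
\def\Gr{\mathsf{Gr}}
\def\Lim{\mathsf{Lim}}
\def\ok{\mathsf{ok}}
\def\out{\mathsf{out}}
\def\inp{\mathsf{inp}}
\def\node{\mathsf{node}}

\title{From Induction-Induction to W-Types \\ in Intensional Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
An inductive-inductive definition generates several types at once, the later ones being indexed by the earlier ones. We prove that every such definition, finitary or infinitary, can be carried out in intensional Martin-L\"of type theory with W-types and function extensionality. The types we obtain have the general dependent eliminator, with propositional computation rules. We use neither uniqueness of identity proofs, nor univalence, nor higher inductive types. The construction replaces the dependency between the types by a heterogeneous equality equipped with transports, and repeats this replacement $\omega$ times. It follows that induction-induction is a conservative extension of type theory with W-types.
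\end{abstract}

\section{Introduction}

Dedekind did not postulate the natural numbers. He isolated them inside a larger system, and then proved that functions can be defined on them by recursion~\cite{dedekind}. Type theory meets the same alternative each time a new form of definition is proposed: the definition can be \emph{added} to the theory, or it can be \emph{constructed} in it. For ordinary inductive types and families, W-types are known to suffice~\cite{dybjer,gambino}. Inductive-inductive definitions~\cite{forsbergsetzer} go further. For instance, they let us generate a type $\Con$ of contexts together with a family $\Ty : \Con \ra \U$ of types, with a constructor $\ext : \Pi \Gamma : \Con.\ \Ty\ \Gamma \ra \Con$. We cannot define $\Ty$ first, because it is indexed by $\Con$, and we cannot define $\Con$ first, because $\ext$ mentions $\Ty$. Definitions of this kind describe intrinsically typed syntax, the surreal numbers~\cite{forsberg} and universes of setoids~\cite{setoid}. They are accepted by \textsc{Agda}, but they are not part of the Calculus of Inductive Constructions. One may therefore ask whether they can always be constructed.

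The usual method is to erase the indices, to generate preterms, and to keep the well-formed ones. Nordvall Forsberg~\cite{forsberg} applied it in extensional type theory and obtained the \emph{simple} eliminator, whose motives cannot depend on one another. Kaposi, Kov\'acs and Lafont~\cite{kkl} obtained the \emph{general} eliminator, still in extensional type theory, for all the \emph{finitary} definitions. They left open the infinitary case, in which a constructor may take a function as a recursive argument. Hugunin~\cite{hugunin} showed that the usual method requires the uniqueness of identity proofs (UIP). He constructed one particular type without UIP, in cubical type theory, and conjectured that his construction generalizes. Two problems thus remained: to treat infinitary definitions, and to dispense with UIP.

A similar difficulty arises when rewrite rules are replaced by axioms. Blot, Dowek, Traversi\'e and Winterhalter~\cite{bdtw}, building on Oury~\cite{oury} and on Winterhalter, Sozeau and Tabareau~\cite{wst}, translate a derivation by inserting a transport wherever two types were silently identified. A term then has many translations. These are compared by a heterogeneous equality, which is a congruence and which lives in a context where each variable is duplicated. The central lemma is that two translations of the same term are equal.

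We also use a heterogeneous equality, for the indices of an inductive-inductive type. Once the indices are erased, a context occurs several times in a preterm, and each occurrence has its own derivation. These copies must be identified by a heterogeneous equality, and derivations must be transported along it. In~\cite{bdtw}, the axioms of equality allow one to forget which proof has been used. Without UIP, the proofs that identify the copies are new data, which are duplicated in their turn. Following Hugunin, we repeat the process and take a limit. What makes this possible for an arbitrary definition is that we do not use the identity type as our equality. We \emph{generate} the equality from its congruence rules, at the same time as the derivations, so that no coherence between transports has to be proved.

\paragraph{Contribution.} We solve both problems. For every inductive-inductive signature, possibly infinitary and with parameters in arbitrary types, we construct the corresponding types and their general eliminator in intensional type theory with W-types and function extensionality (\cref{thm_main}). To our knowledge, the result for all infinitary signatures is new even in extensional type theory. We also prove that the general eliminator follows from two elementary properties, namely inversion of the constructors and simple induction.

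\paragraph{Outline of the paper.} \cref{part_iit} presents the ambient theory, the signatures and their induction principle. \cref{part_eq} introduces derivations, the heterogeneous equality between them, and the transports. \cref{part_trans} builds the limit and derives its eliminator.

\section{Inductive-Inductive Types in Intensional Type Theory}
\label{part_iit}

In this section, we fix the theory in which the construction takes place, and we specify what has to be constructed. The signatures and the displayed algebras are those of Kaposi and Kov\'acs~\cite{kk}, without equality constructors.

\subsection{The Ambient Type Theory}

We work in intensional Martin-L\"of type theory with $\Pi$-types, $\Sigma$-types and a unit type $1$, all three with their $\eta$-rule, and with an empty type, booleans, natural numbers, W-types and identity types. There is a cumulative hierarchy of universes closed under these type formers, and $\U$ denotes any one of them. Function extensionality is the only axiom. We write $\equiv$ for definitional equality, $=$ for the identity type, and $r_*$ for the transport along $r : x = y$. All the constructions are carried out in an arbitrary context of parameters.

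We use the following facts, none of which depends on univalence. The first three are in~\cite[Chapters 3 and 4]{hott} and the last one is in~\cite{acs}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The singleton $\Sigma y.\ x = y$ is contractible. Contractible types are closed under $\Sigma$ and $\Pi$. A map between contractible types has contractible fibres.
\item Let $A$ be contractible. Then $\Sigma a : A.\ B(a)$ is contractible if and only if every $B(a)$ is. An element of one $B(a_0)$ yields an element of $\Pi a : A.\ B(a)$.
\item Let $u : A \ra A'$ be an equivalence and $v : \Pi a.\ B(a) \ra B'(u\,a)$. The induced map $\Sigma a.\ B(a) \ra \Sigma a'.\ B'(a')$ is an equivalence if and only if every $v(a)$ is.
\item If the maps $f_n : A_{n+1} \ra A_n$ are equivalences, then evaluation at $0$ is an equivalence from $\Sigma x : (\Pi n.\ A_n).\ \Pi n.\ f_n\,x_{n+1} = x_n$ to $A_0$.
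\end{enumerate}
A relation $F : A \ra B \ra \U$ is \emph{functional} when $\Sigma y.\ F(x,y)$ is contractible for every $x$. By (F3), it is then equivalent to the graph $f\,x = y$ of a function $f$.

We need ordinary inductive families, but none of their computation rules. We recall how they are obtained.

\begin{lemma}[Inductive families]
\label{lemma_families}
Let $I, A : \U$, $B : A \ra \U$, $\out : A \ra I$ and $\inp : \Pi a.\ B(a) \ra I$. There is a family $D : I \ra \U$ with a constructor
\[ \node : \Pi a.\ (\Pi b.\ D(\inp\,a\,b)) \ra D(\out\,a) \]
that has the following properties.
\begin{itemize}
\item \emph{Inversion:} the map $(a,h) \mapsto (\out\,a, \node\,a\,h)$ is an equivalence from $\Sigma a.\ \Pi b.\ D(\inp\,a\,b)$ to $\Sigma i.\ D(i)$.
\item \emph{Induction:} a family of types over $\Sigma i.\ D(i)$, in any universe, that is closed under $\node$ is inhabited everywhere.
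\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the W-type of $A$ and $B$. We define by recursion
\[ \ok(\sup(a,k), i) := (\out\,a = i) \times \Pi b.\ \ok(k\,b, \inp\,a\,b), \]
and we take $D(i) := \Sigma w : W.\ \ok(w,i)$. The constructor uses $\refl$ for the equation. For inversion, we unfold $W$ once and contract the singleton $\Sigma i.\ \out\,a = i$. For induction, we eliminate $w$ and then the equation. \qed
\end{proof}
Using finite sums in $I$, $A$ and $B$, the lemma extends to finitely many mutual families, with finitely many constructors and recursive arguments.

\subsection{Signatures and Algebras}

A signature declares \emph{sorts} and \emph{constructors}. Their arguments are of two kinds. \emph{External} arguments belong to types of the ambient theory, which never mention the declared symbols or the recursive arguments. We can therefore group them into a single first argument. \emph{Recursive} arguments are functions from an external type to a sort.

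\begin{definition}[Signature]
A signature $\Theta$ is a finite list of declarations, each one being written with the symbols declared before it. A declaration is either a sort $S$ with a telescope $\Delta_S$, or a constructor $c : \Delta_c \ra S(t_c)$, where $t_c$ is an instance of $\Delta_S$ in the scope of $\Delta_c$. Telescopes, instances and terms are defined as follows.
\begin{itemize}
\item A telescope has the form
\[ \Delta = \big(e : E;\ x_1 : \Pi b : B_1.\ S_1(t_1),\ \ldots,\ x_m : \Pi b : B_m.\ S_m(t_m)\big). \]
Here $E : \U$, each $B_k : \U$ may depend on $e$, and $t_k$ is an instance of $\Delta_{S_k}$ in the scope of $e$, $b$ and $x_1, \ldots, x_{k-1}$.
\item An instance of $\Delta$ is a tuple $(e_0; \lambda b.\,u_1, \ldots, \lambda b.\,u_m)$. Here $e_0 : E$ is an ambient expression, and $u_k$ is a term whose sort is $S_k(t_k)$ with the preceding entries substituted.
\item A term is either $x_k(b_0)$, of sort $S_k(t_k[b_0])$, where $b_0 : B_k$ is an ambient expression, or $c(u)$, of sort $S(t_c[u])$, where $u$ is an instance of $\Delta_c$.
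\end{itemize}
Substitution replaces $x_k(b_0)$ by $u_k[b_0]$. Terms are identified when they differ only by definitionally equal ambient expressions.
\end{definition}
The signature is finitary when every $B_k$ is $1$. We omit $E$ and $B_k$ when they are $1$. Sorts and constructors may be interleaved, and sorts may themselves have external or infinitary indices.

\begin{example}[Contexts and types]
\label{ex_conty}
The following signature depends on an arbitrary type $E$, which need not be a set. Its last constructor is infinitary.
\[
\begin{array}{l}
\Con \qquad \Ty(\Gamma : \Con) \qquad \nil : \Con \qquad \ext : (\Gamma : \Con,\ A : \Ty\ \Gamma) \ra \Con \\[2pt]
\base : (e : E;\ \Gamma : \Con) \ra \Ty\ \Gamma \\[2pt]
\join : (\Gamma : \Con,\ A : \Ty\ \Gamma,\ B : \N \ra \Ty\ (\ext\ \Gamma\ A)) \ra \Ty\ \Gamma
\end{array}
\]
\end{example}

\begin{definition}[Algebra]
An algebra $X$ consists of a family $S^X : \Delta_S^X \ra \U$ for each sort, and of a function $c^X : \Pi a : \Delta_c^X.\ S^X(t_c^X a)$ for each constructor. The iterated $\Sigma$-type $\Delta^X$ and the function $t^X$ are obtained by reading the symbols of $\Delta$ and $t$ in $X$.
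\end{definition}
The algebras of a given signature form a type of the next universe. We write $1$ for the algebra whose sorts are all $1$.

We write $\hat S$ for the telescope $\Delta_S$ extended with a variable of sort $S$. Thus $\hat S^X$ is the total space $\Sigma i.\ S^X(i)$. A constructor $c$ of $S$ defines an instance $\hat c$ of $\hat S$, such that $\hat c^X a \equiv (t_c^X a, c^X a)$. The \emph{components} of $a = (e; x_1, \ldots, x_m) : \Delta^X$ are the elements
\[ a[k,b] := (t_k^X(a,b),\ x_k\,b) : \hat S_k^X \qquad (1 \le k \le m,\ b : B_k). \]
We write $\Delta^X(e)$ for the type of the tuples $(x_1, \ldots, x_m)$ over a given $e$. \emph{In a pair or a sequence of instances of the same telescope, the external argument $e$ is always shared}, and only the recursive entries vary.

\subsection{Displayed Algebras}

The motives and the methods of an eliminator form a displayed algebra. The definition is the unary parametricity translation~\cite{bernardy} of the signature, with external types left unchanged.

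\begin{definition}[Displayed algebra]
A displayed algebra $P$ over $X$ consists of
\begin{align*}
S^P &: \Pi i : \Delta_S^X.\ \Delta_S^P(i) \ra S^X(i) \ra \U, \\
c^P &: \Pi a : \Delta_c^X.\ \Pi a' : \Delta_c^P(a).\ S^P(t_c^X a,\ t_c^P a',\ c^X a).
\end{align*}
For $a = (e; x_1, \ldots, x_m)$, the type $\Delta^P(a)$ is the iterated $\Sigma$-type of the functions $x'_k : \Pi b.\ S_k^P(t_k^X, t_k^P, x_k\,b)$. Terms are interpreted by $x_k(b)^P := x'_k\,b$ and $c(u)^P := c^P(u^X, u^P)$, and instances are interpreted entry by entry.
\end{definition}
This interpretation commutes definitionally with substitution. We often leave the first argument of $c^P$ and $t^P$ implicit.

The displayed algebras over $X$ are the algebras of another signature, the \emph{slice} $\Theta/X$. Its sort $S$ has external index $(i,x) : \hat S^X$ and recursive indices $\Delta_S^P(i)$. Its constructor $c$ has external argument $a : \Delta_c^X$ and recursive arguments $\Delta_c^P(a)$. Hence every construction on algebras of arbitrary signatures also applies to displayed algebras.

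A \emph{strict morphism} $f : X \ra Y$ is a list of functions $f_S : S^X(i) \ra S^Y(f\,i)$ such that $f_S(c^X a) \equiv c^Y(f\,a)$, where $f$ acts on instances entry by entry. This is a notion of the metatheory. By induction on terms we have $f(t^X a) \equiv t^Y(f\,a)$, and these equations make the action of $f$ on later telescopes well typed.

\begin{lemma}[Operations on algebras]
\label{lemma_operations}
\begin{enumerate}
\item A displayed algebra $P$ over $X$ has a total algebra $X.P$, such that $\Delta^{X.P} \cong \Sigma a : \Delta^X.\ \Delta^P(a)$ and $t^{X.P}$ is $(t^X, t^P)$. If $Q$ is displayed over $X.P$, we likewise obtain $P.Q$ displayed over $X$, with $X.(P.Q) \cong (X.P).Q$.
\item A family of algebras $X_n$, with $n : \N$, has a product $\Pi n.\,X_n$, such that $\Delta^{\Pi n. X_n}(e) \cong \Pi n.\ \Delta^{X_n}(e)$ and terms are interpreted pointwise. The same holds for a binary product $X \times Y$.
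\item The projections of these algebras are strict morphisms. Strict morphisms can be composed and paired, and displayed algebras can be pulled back along them.
\end{enumerate}
Here $\cong$ denotes an isomorphism whose two composites are definitionally the identity.
\end{lemma}

\begin{proof}
We proceed by induction on the signature, and simultaneously on telescopes and terms. We take $S^{X.P}(i,i') := \Sigma x : S^X(i).\ S^P(i,i',x)$ and $S^{\Pi n. X_n}(i) := \Pi n.\ S^{X_n}(i_n)$, with the constructors $(c^X, c^P)$ and $\lambda n.\,c^{X_n}$. The isomorphisms reassociate $\Sigma$-types, distribute $\Pi$ over $\Sigma$ and permute $\Pi$-types. They are definitional by the $\eta$-rules. The pullback of $P$ along $f$ has the sorts $S^P(f\,i, i', f_S\,x)$ and the constructors $c^P(f\,a, a')$, which are well typed since $f$ is strict. \qed
\end{proof}
From now on, we leave these isomorphisms and pullbacks implicit.

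A displayed algebra $P$ is \emph{contractible} when all the types $S^P(i,i',x)$ are. In that case every $\Delta^P(a)$ is contractible. More precisely, (F1) gives the following.
\begin{enumerate}[label=(F5),leftmargin=*]
\item If $S_k^P(i,i',x)$ is contractible for every component $(i,x)$ of $a$ and every $i'$, then $\Delta^P(a)$ is contractible.
\end{enumerate}

\subsection{The Induction Principle}

An eliminator is a section of a displayed algebra. Its computation rules are identity proofs, and the type of a rule may depend on the earlier ones. To state them without writing transports, we pass the image of the indices as an argument, together with a proof that it is their image.

\begin{definition}[Section]
\label{def_section}
Let $P$ be displayed over $X$. By recursion on the signature, we define the sections of $P$, together with the graph $\Gr$ of a section, which is displayed over $X.P$.
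\begin{itemize}
\item For a sort $S$, a section contains a function
\[ f_S : \Pi i.\ \Pi i' : \Delta_S^P(i).\ \Pi q : \Delta_S^{\Gr}(i,i').\ \Pi x : S^X(i).\ S^P(i,i',x), \]
and we set $S^{\Gr}((i,i'), q, (x,p)) := (f_S(i,i',q,x) = p)$.
\item For a constructor $c$ of $S$, a section contains a proof
\[ \beta_c : \Pi a.\ \Pi a'.\ \Pi q : \Delta_c^{\Gr}(a,a').\ f_S(t_c^X a,\ t_c^P a',\ t_c^{\Gr} q,\ c^X a) = c^P(a,a'), \]
and we set $c^{\Gr} := \beta_c$.
\end{itemize}
An algebra has the \emph{induction principle} when every displayed algebra over it, in any universe, has a section.
\end{definition}
The displayed algebra $P.\Gr$ is contractible, because its sorts are singletons. The pairs $(i',q)$ and $(a',q)$ therefore range over contractible types. Instantiating them with $\refl$ gives the familiar form of the eliminator.

\begin{example}[Contexts and types]
In \cref{ex_conty}, the motive for $\Ty$ depends on the result for $\Con$, as expected of the general eliminator. We write $f\,\Gamma$ for $f_\Con\,\Gamma$, and $f\,A$ for $f_\Ty(\Gamma, f\,\Gamma, \refl, A)$. Then $\beta_\ext$ gives a proof $r$ of $f\,(\ext\ \Gamma\ A) = \ext^P(f\,\Gamma, f\,A)$. The rule $\beta_\join$ gives
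\[ f\,(\join\ \Gamma\ A\ B) = \join^P\big(f\,\Gamma,\ f\,A,\ \lambda n.\ f_\Ty(\ext\ \Gamma\ A,\ \ext^P(f\,\Gamma, f\,A),\ r,\ B\,n)\big), \]
and by path induction the last argument equals $\lambda n.\ r_*(f\,(B\,n))$.
\end{example}

We will derive the induction principle from two weaker properties, whose statements contain no transport.

\begin{definition}[Exact algebra, Well-founded algebra]
An algebra $X$ is \emph{exact} when, for every sort $S$, the maps $\hat c^X$ induce an equivalence
\[ \textstyle \coprod_{c} \Delta_c^X \ra \hat S^X, \]
where $c$ ranges over the constructors of $S$.

A list of families $\varphi_S$ over $\hat S^X$, in any universe, is \emph{closed under} $c$ when $\Pi k\,b.\ \varphi(a[k,b])$ implies $\varphi(\hat c^X a)$. The algebra $X$ is \emph{well founded} when every such list that is closed under all the constructors is inhabited everywhere.
\end{definition}

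\section{Equalities}
\label{part_eq}

This section describes one round of the construction. We start from an algebra $X$ equipped with a heterogeneous equality. We annotate its elements with derivations, and we extend the equality to the annotated elements.

\subsection{Derivations}

Since $X$ is already given, we can use it to index an ordinary inductive family.

\begin{definition}[Derivation]
The mutual inductive families $\Der_S : \hat S^X \ra \U$ have, for each constructor $c$, a constructor
\[ \der_c : \Pi a : \Delta_c^X.\ \Der(a) \ra \Der_S(\hat c^X a). \]
For an instance $a$, the type $\Der(a)$ consists of the tuples $\gamma$ of functions $\gamma_k : \Pi b.\ \Der_{S_k}(a[k,b])$.
\end{definition}
These families exist by \cref{lemma_families}. They form a displayed algebra over $X$, with $S^{\Der}(i,i',x) := \Der_S(i,x)$ and $c^{\Der} := \der_c$. We write $X^+$ for $X.\Der$, and $\pi : X^+ \ra X$ for the projection. An element $z : \hat S^{X^+}$ contains a derivation of its last entry, which we write $\delta z : \Der_S(\pi z)$. For $(a,\gamma) : \Delta_c^{X^+}$ we have
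\begin{equation}
\label{eq_strict}
\pi(\hat c^{X^+}(a,\gamma)) \equiv \hat c^X a \qquad\text{and}\qquad \delta(\hat c^{X^+}(a,\gamma)) \equiv \der_c(a,\gamma).
\end{equation}
Inversion for $\Der$ states that the following map is an equivalence:
\begin{equation}
\label{eq_inversion}
\textstyle \coprod_c \Delta_c^{X^+} \ra \Sigma z : \hat S^X.\ \Der_S(z), \qquad (c, a, \gamma) \mapsto (\hat c^X a,\ \der_c(a,\gamma)).
\end{equation}
This is close to the exactness of $X^+$. The difference is that the right-hand side contains no derivation of the \emph{indices} of $z$.

\begin{example}[Contexts and types]
The elements of $1^+$ are the preterms, and $(1^+)^+$ consists of preterms with a proof that they are well formed. In the latter, the arguments of $\ext$ contain two derivations of the precontext $\Gamma$. One comes with $\Gamma$, the other is inside the derivation of $A$, and nothing relates them. A further round requires them to be equal, but duplicates the derivations of that round.
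\end{example}

\subsection{Heterogeneous Equality}

To assemble infinitely many rounds, we need to compare two elements of the same round. Their indices are in general not the same, so the comparison is heterogeneous.

\begin{definition}[Heterogeneous equality]
A heterogeneous equality on $X$ is a displayed algebra $R$ over $X \times X$ that is functional: for all instances $i$, $i'$ related by $\rho$ and all $x : S^X(i)$, the type
\[ \Sigma x' : S^X(i').\ S^R((i,i'), \rho, (x,x')) \]
is contractible.
\end{definition}
We abbreviate $\Delta^R(a,a')$ to $R(a,a')$. A triple $(a, a', \rho)$ contains two copies of each recursive variable and a proof relating them. It plays the role of the doubled context $\Gamma_1 \star \Gamma_2$ of~\cite{bdtw}. The constructors $c^R$ are the congruence rules, and functionality provides the transports. We need neither reflexivity, nor symmetry, nor transitivity. By (F5), the relation $R(a,a')$ is functional for every telescope.

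We extend $R$ to derivations by taking the congruence rules as a definition.

\begin{definition}[Equality between derivations]
For $z, z' : \hat S^X$, $r : R(z,z')$, $g : \Der_S(z)$ and $g' : \Der_S(z')$, the mutual inductive families $\Heq_S(r,g,g')$ have, for each constructor $c$, a constructor
\[ \cgr_c : \Heq(\rho, \gamma, \gamma') \ra \Heq_S\big(\hat c^R \rho,\ \der_c(a,\gamma),\ \der_c(a',\gamma')\big). \]
It is quantified over $a, a' : \Delta_c^X$, $\rho : R(a,a')$, $\gamma : \Der(a)$ and $\gamma' : \Der(a')$. The type $\Heq(\rho,\gamma,\gamma')$ consists of the tuples of functions
\[ \Pi b.\ \Heq_{S_k}(\rho[k,b],\ \gamma_k\,b,\ \gamma'_k\,b), \]
where $\rho[k,b] := (t_k^R(\rho,b),\ \rho_k\,b)$ relates $a[k,b]$ to $a'[k,b]$.
\end{definition}
The families $\Heq$ form a displayed algebra over $(X^+ \times X^+).R$, with $c^{\Heq} := \cgr_c$. Like those of $\Der$, its sorts ignore their own witnesses for the indices. We obtain a displayed algebra $R^+ := R.\Heq$ over $X^+ \times X^+$, such that
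\begin{equation}
\label{eq_rplus}
R^+((a,\gamma), (a',\gamma')) \cong \Sigma \rho : R(a,a').\ \Heq(\rho,\gamma,\gamma').
\end{equation}
We also write $\pi$ for the first projection of this type.

\subsection{Transports}

A derivation can be transported along a heterogeneous equality, and in only one way.

\begin{lemma}[Transport]
\label{lemma_transport}
Let $R$ be a heterogeneous equality on $X$. For all $r : R(z,z')$ and $g : \Der_S(z)$, the type $\Sigma g' : \Der_S(z').\ \Heq_S(r,g,g')$ is contractible. Consequently $R^+$ is a heterogeneous equality on $X^+$.
\end{lemma}

\begin{proof}
We define
\[ C(z,g) := \Sigma z'.\ \Sigma r : R(z,z').\ \Sigma g'.\ \Heq_S(r,g,g'). \]
The type $\Sigma z'.\ R(z,z')$ is contractible. By (F2), the statement holds for $g$ and all $z'$, $r$ if and only if $C(z,g)$ is contractible. We prove this by induction on $g$.

For a constructor $c$ and $(a,\gamma) : \Delta_c^{X^+}$, we define
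\[ D(c,a,\gamma) := \Sigma a'.\ \Sigma \rho : R(a,a').\ \Sigma \gamma'.\ \Heq(\rho,\gamma,\gamma'). \]
The constructor $\cgr_c$ gives a map $D(c,a,\gamma) \ra C(\hat c^X a, \der_c(a,\gamma))$. These maps lie over the equivalence \eqref{eq_inversion}. The map they induce on total spaces is an equivalence, by inversion for $\Heq$. By (F3), each of them is an equivalence.

It remains to see that $D(c,a,\gamma)$ is contractible when the statement holds for every $\gamma_k\,b$. The pair $(a',\rho)$ ranges over a contractible type, since $R$ is functional. For a fixed pair, the rest of $D(c,a,\gamma)$ is the product over $k$ and $b$ of the types $\Sigma g'.\ \Heq_{S_k}(\rho[k,b], \gamma_k\,b, g')$. These are contractible by induction hypothesis, and we conclude by (F1).

Finally, the functionality of $R^+$ concerns the tuples $(x', r, g', h)$. The pair $(x',r)$ ranges over a contractible type by the functionality of $R$, and so does $(g',h)$ by what precedes. \qed
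\end{proof}
By (F1), the lemma extends to instances: $\Sigma \gamma'.\ \Heq(\rho,\gamma,\gamma')$ is contractible for all $\rho$ and $\gamma$.

\section{Replacing Induction-Induction}
\label{part_trans}

We now iterate the construction of \cref{part_eq} and prove that its limit is exact and well founded. We then show that these two properties imply the induction principle.

\subsection{Towers}

A \emph{tower} over a type $I$ consists of families $A_n : I \ra \U$ and of functional relations $F_n$ from $A_{n+1}(s)$ to $A_n(s)$, for $s : I$ and $n : \N$. Its limit is
\[ \Lim\,A(s) := \Sigma x : (\Pi n.\ A_n(s)).\ \Pi n.\ F_n(x_{n+1}, x_n). \]

\begin{lemma}[Limits]
\label{lemma_limits}
\begin{enumerate}
\item Removing the level $0$ of a tower induces an equivalence between the limits.
\item Let $(A,F)$ and $(A',F')$ be towers over $I$ and $I'$. Suppose that we have $o : I \ra I'$ and
\[ u_n : A_n(s) \ra A'_n(o\,s), \qquad v_n : F_n(x,y) \ra F'_n(u_{n+1}\,x,\ u_n\,y). \]
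If every $u_n$ induces an equivalence $\Sigma s.\ A_n(s) \ra \Sigma s'.\ A'_n(s')$, then the induced map $\Sigma s.\ \Lim\,A(s) \ra \Sigma s'.\ \Lim\,A'(s')$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, we split the products over $\N$ into $0$ and the successors. The fibres are then of the form $\Sigma x_0.\ F_0(x_1,x_0)$, which is contractible.

For the second item, we fix $s' : I'$ and $(x',r') : \Lim\,A'(s')$. Let $K$ be the fibre of $o$ at $s'$. For $\kappa = (s,p) : K$, we use $p$ to regard $u_n$ and $v_n$ as taking values over $s'$. Let $Z_n(\kappa) := \Sigma y : A_n(s).\ u_n\,y = x'_n$. We relate $(y,q) : Z_{n+1}(\kappa)$ to $(y_0,q_0) : Z_n(\kappa)$ by the type of the $r : F_n(y,y_0)$ together with a proof that $v_n\,r$, transported along $q$ and $q_0$, equals $r'_n$.

This relation is functional. Indeed, for a fixed $(y,q)$, its total space is the fibre at $(x'_n, r'_n)$ of a map
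\[ \Sigma y_0.\ F_n(y,y_0) \ra \Sigma y'.\ F'_n(x'_{n+1}, y') \]
between contractible types. Hence $Z$ is a tower over $K$. By function extensionality and the distribution of $\Pi$ over $\Sigma$, the fibre that we have to study is $\Sigma \kappa.\ \Lim\,Z(\kappa)$.

Each $\Sigma \kappa.\ Z_n(\kappa)$ is a fibre of the equivalence induced by $u_n$, so it is contractible. By (F3), the functions $Z_{n+1}(\kappa) \ra Z_n(\kappa)$ determined by the tower are equivalences. By (F4), $\Sigma \kappa.\ \Lim\,Z(\kappa)$ is equivalent to $\Sigma \kappa.\ Z_0(\kappa)$, which is contractible. \qed
\end{proof}

\subsection{Translation of Signatures}

The algebras equipped with a heterogeneous equality form a type. We define a sequence in it by recursion on $n : \N$:
\[ X_0 := 1, \qquad R_0 := 1, \qquad X_{n+1} := X_n^+, \qquad R_{n+1} := R_n^+. \]
The relation $R_0$, whose sorts are all $1$, is functional. The successor case uses \cref{lemma_transport}. The last two equations hold definitionally for a variable $n$. We therefore have a strict morphism
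\[ \Pi m.\,X_m \ra X_n \times X_n, \qquad x \mapsto (\pi x_{n+1},\ x_n). \]

\begin{definition}[Translation of a signature]
We pull back each $R_n$ along this morphism, and we take the product over $n$ of the resulting displayed algebras. The algebra $L(\Theta)$, or simply $L$, is the total algebra of this product.
\end{definition}
The sorts of $L$ belong to the universe $\U$ of the signature. By \cref{lemma_operations}, for every telescope $\Delta$ we have
\[ \Delta^L(e) \cong \Sigma a : (\Pi n.\ \Delta^{X_n}(e)).\ \Pi n.\ R_n(\pi a_{n+1},\ a_n), \]
which is the limit of a tower. The constructors of $L$ act level by level, by $c^{X_n}$ on the elements and by $c^{R_n}$ on the proofs.

\begin{lemma}[Shift]
\label{lemma_shift}
For every telescope, the map $\Phi : \Delta^L \ra \Delta^L$ that sends $(a_n, \rho_n)_n$ to $(\pi a_{n+1}, \pi \rho_{n+1})_n$ is an equivalence.
\end{lemma}

\begin{proof}
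We split the products over $\N$ into $0$ and the successors, and we use \eqref{eq_rplus}. An element of the fibre of $\Phi$ over $(b_n, \sigma_n)_n$ then consists of:
\begin{itemize}
\item an instance $a_0$ and a proof $\rho_0 : R_0(b_0, a_0)$;
\item for each $n$, a derivation $\gamma_n : \Der(b_n)$ and a proof $\eta_n : \Heq(\sigma_n, \varepsilon_n, \gamma_n)$, where $\varepsilon_n$ is given by $b_{n+1} \equiv (\pi b_{n+1}, \varepsilon_n)$.
\end{itemize}
It corresponds to $a_{n+1} = (b_n, \gamma_n)$ and $\rho_{n+1} = (\sigma_n, \eta_n)$. The pair $(a_0,\rho_0)$ ranges over a contractible type since $R_0$ is functional. So does each pair $(\gamma_n,\eta_n)$, by \cref{lemma_transport}. These types do not depend on one another, so the fibre is a product of contractible types. \qed
\end{proof}

\begin{lemma}[Exactness]
\label{lemma_exact}
The algebra $L$ is exact.
\end{lemma}

\begin{proof}
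We fix a sort $S$. We go from $\coprod_c \Delta_c^L$ to $\hat S^L$ by three equivalences.
\begin{itemize}
\item \textsc{Removing the first level.} Let $I$ be the type of the pairs $(c,e)$, where $c$ is a constructor of $S$ and $e$ is an external argument of $c$. We define a tower over $I$ by
\[ A_n(c,e) := \Delta_c^{X_{n+1}}(e), \qquad F_n(x,y) := R_{n+1}(\pi x, y). \]
The first item of \cref{lemma_limits} gives an equivalence $\coprod_c \Delta_c^L \ra \Sigma s.\ \Lim\,A(s)$.

\item \textsc{Applying the constructors.} We define a tower over the type of the external indices of $S$ by
\begin{align*}
A'_n(e) &:= \Sigma z : \hat S^{X_n}(e).\ \Der_S(z), \\
F'_n((z,g), (z',g')) &:= \Sigma r : R_n(\pi z, z').\ \Heq_S(r,\ \delta z,\ g').
\end{align*}
The relation $F'_n$ is functional by \cref{lemma_transport}. Note that it does not mention $g$.

Let $o(c,e)$ be the external entry of $t_c$, and let $u_n$ be the map \eqref{eq_inversion} for $X_n$. To define $v_n$, we take $x : A_{n+1}(c,e)$ and $y : A_n(c,e)$, and we write $\pi x \equiv (a,\gamma)$ and $y \equiv (a',\gamma')$. By \eqref{eq_rplus}, an element of $F_n(x,y)$ is a pair of $\rho : R_n(a,a')$ and $\eta : \Heq(\rho,\gamma,\gamma')$. By \eqref{eq_strict}, the type $F'_n(u_{n+1}\,x, u_n\,y)$ is definitionally
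\[ \Sigma r : R_n(\hat c\,a,\ \hat c\,a').\ \Heq_S(r,\ \der_c(a,\gamma),\ \der_c(a',\gamma')). \]
We take $v_n(\rho,\eta) := (\hat c^{R_n} \rho,\ \cgr_c\,\eta)$. Each $u_n$ is an equivalence on total spaces, by inversion. The second item of \cref{lemma_limits} gives an equivalence $\Sigma s.\ \Lim\,A(s) \ra \Sigma e.\ \Lim\,A'(e)$.

\item \textsc{Forgetting the derivations.} We map $((z_n,g_n), (r_n,h_n))_n$ to the element $(z_n,r_n)_n$ of $\hat S^L$. The fibre over this element is
\[ \Pi n.\ \Sigma g_n : \Der_S(z_n).\ \Heq_S(r_n,\ \delta z_{n+1},\ g_n), \]
which is contractible by \cref{lemma_transport}.
\end{itemize}
The composite sends $(c, (a_n,\rho_n)_n)$ to $(\hat c^{X_n}(\pi a_{n+1}),\ \hat c^{R_n}(\pi \rho_{n+1}))_n$, that is, to $\hat c^L(\Phi(a,\rho))$. The composite is an equivalence, and so is $\Phi$ by \cref{lemma_shift}. Hence the maps $\hat c^L$ induce an equivalence. \qed
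\end{proof}

\begin{lemma}[Well-foundedness]
\label{lemma_wf}
The algebra $L$ is well founded.
\end{lemma}

\begin{proof}
Let $\varphi$ be closed under the constructors. The \emph{preterm} of $z : \hat S^L$ is $|z| := (\pi z_1, \delta z_1)$, where $z_1$ is the level $1$ of $z$. It belongs to $\Sigma z_0 : \hat S^{X_0}.\ \Der_S(z_0)$. We write $u$ for the equivalence \eqref{eq_inversion} for $X_0$. By \eqref{eq_strict}, we have $|\hat c^L a| \equiv u(c, a_1)$, and the immediate subderivations of $u(c,a_1)$ are the preterms $|a[k,b]|$.

We prove $\psi(m) := \Pi z.\ |z| = m \ra \varphi(z)$ by induction on the derivation in $m$. Let $m$ be $u(c',a')$, suppose that its immediate subderivations satisfy $\psi$, and let $|z| = m$. By \cref{lemma_exact}, we may assume that $z$ is $\hat c^L a$. Then $u(c,a_1) = u(c',a')$, and hence $(c,a_1) = (c',a')$ since $u$ is an equivalence. We transport the induction hypothesis along this equality and obtain $\psi(|a[k,b]|)$, so $\varphi(a[k,b])$, for all $k$ and $b$. As $\varphi$ is closed under $c$, we have $\varphi(z)$. \qed
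\end{proof}

\subsection{Translation of Elements}

Given $P$ displayed over $X$, we can think of the elements of $S^P(i,i',x)$ as the translations of $x$ into $P$. The next lemma says that, if both algebras are exact, every element has a translation and any two translations are equal. Its conclusion is a proposition, which is why simple induction is enough to prove it.

\begin{lemma}[Unique translations]
\label{lemma_unique}
Let $X$ be exact and well founded, and let $P$ be displayed over $X$. If $X.P$ is exact, then $P$ is contractible.
\end{lemma}

\begin{proof}
We say that $(i,x) : \hat S^X$ is \emph{good} when $S^P(i,i',x)$ is contractible for every $i'$. Since $X$ is well founded, it suffices to show that goodness is closed under each constructor $c$. We proceed by induction on the position of $c$ in the signature. Let $a : \Delta_c^X$ have good components. We establish two facts.
\begin{itemize}
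\item \emph{The type $\Sigma i' : \Delta_S^P(t_c^X a).\ S^P(t_c^X a, i', c^X a)$ is contractible.} The equivalence that expresses the exactness of $X.P$ lies over the one that expresses the exactness of $X$. By (F3), this type is equivalent to $\Delta_c^P(a)$, which is contractible by (F5).

\item \emph{The type $\Delta_S^P(t_c^X a)$ is contractible.} Consider a term in the scope of $\Delta_c$ and of further external variables, built from constructors declared before $c$. By induction on this term, its value at $a$, paired with the index of its sort, is good. For a variable, this is the hypothesis on $a$. For a constructor, it follows from the closure of goodness under that constructor. The components of $t_c^X a$ are values of such terms, and we apply (F5).
\end{itemize}
By (F2), these two facts imply that $\hat c^X a$ is good. \qed
\end{proof}

A relation with unique translations is the graph of a function. It remains to extract this function together with its computation rules.

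\begin{lemma}[From graphs to sections]
\label{lemma_sections}
Let $P$ be displayed over $X$, and $Q$ over $X.P$. If $P.Q$ is contractible, then $P$ has a section.
\end{lemma}

\begin{proof}
The hypothesis says that the types
\[ V(i,i',j,x) := \Sigma p : S^P(i,i',x).\ S^Q((i,i'), j, (x,p)) \]
are contractible. By recursion on the signature, we build a section, with graph $\Gr$, together with a displayed algebra $C$ over $X.P.\Gr.Q$ such that $Q.C$ is contractible over $X.P.\Gr$. By (F5), for every telescope already available and every $(a,a',q) : \Delta^{X.P.\Gr}$, the type
\[ K(a,a',q) := \Sigma j : \Delta^Q(a,a').\ \Delta^C(a,a',q,j) \]
is then contractible.
\begin{itemize}
\item \textsc{Sort} $S$. Given $i$, $i'$, $q$ and $x$, let $(j_0,w_0)$ be the centre of $K(i,i',q)$, and let $(p_0,y_0)$ be the centre of $V(i,i',j_0,x)$. We set $f_S(i,i',q,x) := p_0$. By (F2), from $y_0$ we obtain
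\[ y(j,w) : S^Q((i,i'), j, (x,p_0)) \qquad\text{for all } (j,w) : K(i,i',q). \]
Given $(j,w)$, a proof $r : p_0 = p$ and $y' : S^Q((i,i'), j, (x,p))$, we define the sort $S^C$ as $r_*(y(j,w)) = y'$. For fixed $p$ and $r$, the sum of these types over $y'$ is a singleton. Hence $Q.C$ remains contractible.

\item \textsc{Constructor} $c$ of $S$. Given $a$, $a'$ and $q$, let $(j_0,w_0)$ be the centre of $K(a,a',q)$. The contractible type $V(t_c^X a, t_c^P a', t_c^Q j_0, c^X a)$ contains the two elements
\[ \big(f_S(t_c^X a, t_c^P a', t_c^{\Gr} q, c^X a),\ y(t_c^Q j_0, t_c^C w_0)\big) \qquad\text{and}\qquad \big(c^P a',\ c^Q j_0\big), \]
which are therefore equal. Their equality consists of a proof $r$ between the first components and of a proof of $r_*(y(t_c^Q j_0, t_c^C w_0)) = c^Q j_0$. We set $\beta_c(a,a',q) := r$. The second proof has the type required of $c^C$ at $(j_0,w_0)$. By (F2), we obtain $c^C$ at every $(j,w)$. \qed
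\end{itemize}
\end{proof}

\subsection{Translation of Eliminators}

The construction of $L$ applies to every signature, and in particular to slices. We use it a first time to build the types, and a second time to build the graph of the eliminator.

\begin{theorem}[Elimination of induction-induction]
\label{thm_main}
Let $\Theta$ be an inductive-inductive signature whose external types belong to $\U$. The following holds in intensional type theory with W-types and function extensionality.
\begin{enumerate}
\item The algebra $L(\Theta)$ has its sorts in $\U$, and it is exact and well founded.
\item Every exact and well-founded algebra has the induction principle.
\end{enumerate}
In particular, $L(\Theta)$ has the general dependent eliminator into every universe, with propositional computation rules.
\end{theorem}

\begin{proof}
The first item is given by \cref{lemma_exact,lemma_wf}.

For the second item, let $X$ be exact and well founded, and let $P$ be displayed over $X$. We place ourselves in a universe that contains the sorts of $X$ and of $P$, and we take
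\[ Q := L(\Theta/(X.P)). \]
This is a displayed algebra over $X.P$, and it is exact as an algebra of the slice, by \cref{lemma_exact}. For a sort $S$, this means that the constructors induce an equivalence
\[ \textstyle \coprod_c \Sigma a : \Delta_c^{X.P}.\ \Delta_c^Q(a) \ \ra\ \Sigma z : \hat S^{X.P}.\ \hat S^Q(z). \]
This is also what it means for the $\Theta$-algebra $X.(P.Q)$ to be exact. By \cref{lemma_unique}, $P.Q$ is contractible. By \cref{lemma_sections}, $P$ has a section. \qed
\end{proof}

\begin{corollary}[Conservativity]
Extend the ambient theory with constants for the sorts, the constructors, the eliminators and the propositional computation rules of any inductive-inductive signatures. This extension is conservative.
\end{corollary}

\begin{proof}
A derivation uses finitely many signatures. Taking them in order, we replace their constants by the terms given by \cref{thm_main}, abstracted over the parameters. This leaves unchanged every type that does not mention them. \qed
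\end{proof}

\begin{corollary}[Extensional type theory]
In extensional type theory with W-types and universes, every infinitary inductive-inductive type exists, with its general eliminator and with definitional computation rules.
\end{corollary}

\begin{proof}
Equality reflection implies function extensionality, so \cref{thm_main} applies. It also turns the proofs $\beta_c$ into definitional equalities and makes all the transports trivial. \qed
\end{proof}

\section{Conclusion}

\paragraph{Discussion.} We have constructed all the inductive-inductive types from W-types, with their general eliminators. No assumption is made on the identity types of the parameters or of the motives. The construction is thus available both in homotopy type theory, without truncation, and in theories with UIP. The theorem is a schema, with one instance for each signature. In the intensional setting, the computation rules that we obtain are propositional, and we do not claim that they can be made definitional. We use function extensionality even for finitary signatures, because of the limit. Signatures with equality constructors are not covered, since their constructors do not satisfy inversion.

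\paragraph{Related work.} The congruence rules, the doubling of the variables, the transport lemma and the uniqueness lemma for translations have counterparts in Blot et al.~\cite{bdtw}. The use of a heterogeneous equality comes from them, and before them from Oury~\cite{oury} and Winterhalter et al.~\cite{wst}. These works assume UIP, or a Leibniz principle for heterogeneous equality. Here the equality is defined inductively, its proofs are relevant, and uniqueness takes the form of contractibility.

The closest work is that of Hugunin~\cite{hugunin}. The idea of repeating the well-formedness construction and of passing to a sequential limit is his. He carries it out for one signature, with the path types of cubical type theory, and derives the simple eliminator. The facts on limits that we use are variants of those by which Ahrens, Capriotti and Spadotti construct M-types~\cite{acs}. Our first addition is to build the limit from the generated equality $\Heq$. All the maps that define $L$ are then strict, and the argument is uniform in the signature. Our second addition is to obtain the general eliminator by applying the same construction to a slice.

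Kaposi, Kov\'acs and Lafont~\cite{kkl} also define an eliminator through a functional relation, in the tradition of Streicher's interpretation of syntax~\cite{streicher}. They do so for one type of signatures, from which the finitary types follow by a term model construction. Particular infinitary types have been reduced to inductive families in the presence of a proof-irrelevant equality, by Altenkirch et al.~\cite{setoid} and by Sestini~\cite{sestini}. \cref{thm_main} requires neither a restriction on the signature nor proof irrelevance.

\begin{thebibliography}{99}

\bibitem{acs}
Ahrens, B., Capriotti, P., Spadotti, R.: Non-wellfounded trees in homotopy type theory. In: TLCA 2015. LIPIcs, vol.~38 (2015)

\bibitem{setoid}
Altenkirch, T., Boulier, S., Kaposi, A., Sattler, C., Sestini, F.: Constructing a universe for the setoid model. In: FoSSaCS 2021. Springer (2021)

\bibitem{bernardy}
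Bernardy, J.P., Jansson, P., Paterson, R.: Proofs for free: parametricity for dependent types. Journal of Functional Programming \textbf{22}(2) (2012)

\bibitem{bdtw}
Blot, V., Dowek, G., Traversi\'e, T., Winterhalter, T.: From rewrite rules to axioms in the $\lambda\Pi$-calculus modulo theory. In: FoSSaCS 2024. Springer (2024)

\bibitem{dedekind}
Dedekind, R.: Was sind und was sollen die Zahlen? Vieweg (1888)

\bibitem{dybjer}
Dybjer, P.: Representing inductively defined sets by wellorderings in Martin-L\"of's type theory. Theoretical Computer Science \textbf{176} (1997)

\bibitem{gambino}
Gambino, N., Hyland, M.: Wellfounded trees and dependent polynomial functors. In: TYPES 2003. Springer (2004)

\bibitem{hugunin}
Hugunin, J.: Constructing inductive-inductive types in cubical type theory. In: FoSSaCS 2019. Springer (2019)

\bibitem{kk}
Kaposi, A., Kov\'acs, A.: Signatures and induction principles for higher inductive-inductive types. Logical Methods in Computer Science \textbf{16}(1) (2020)

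\bibitem{kkl}
Kaposi, A., Kov\'acs, A., Lafont, A.: For finitary induction-induction, induction is enough. In: TYPES 2019. LIPIcs, vol.~175 (2020)

\bibitem{forsberg}
Nordvall Forsberg, F.: Inductive-inductive definitions. Ph.D. thesis, Swansea University (2013)

\bibitem{forsbergsetzer}
Nordvall Forsberg, F., Setzer, A.: Inductive-inductive definitions. In: CSL 2010. Springer (2010)

\bibitem{oury}
Oury, N.: Extensionality in the calculus of constructions. In: TPHOLs 2005. Springer (2005)

\bibitem{sestini}
Sestini, F.: Bootstrapping extensionality. Ph.D. thesis, University of Nottingham (2023)

\bibitem{streicher}
Streicher, T.: Semantics of Type Theory. Birkh\"auser (1991)

\bibitem{hott}
The Univalent Foundations Program: Homotopy Type Theory: Univalent Foundations of Mathematics. Institute for Advanced Study (2013)

\bibitem{wst}
Winterhalter, T., Sozeau, M., Tabareau, N.: Eliminating reflection from type theory. In: CPP 2019. ACM (2019)

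\end{thebibliography}

\end{document}
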